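# Soliton molecules of any size in dipolar Bose-Einstein condensates: exact binding threshold and linear stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bound states of bright solitons in a quasi-one-dimensional dipolar Bose-Einstein condensate are studied without a variational ansatz. For attractive dipolar coupling $g$, response function $R$ and contact coupling $q$, we prove that a molecule of $n$ solitons exists if and only if $q+g\int R\,dx>0$. The threshold is the same for every $n$ and every norm, and above it the binding energy is strictly positive. For $q\ge0$, neighboring solitons in any stationary state are shown to be in anti-phase. At strong dipolar coupling we derive an explicit criterion for linear stability against arbitrary perturbations. In this limit two-soliton molecules are stable for either sign of $q$, and molecules of every size are stable in a purely dipolar condensate. Contact interactions can destabilize the three-soliton molecule.

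## I. INTRODUCTION

Forces between solitons have been studied for decades in optical fibers [1] and, more recently, in Bose-Einstein condensates (BEC) [2]. With a local cubic nonlinearity, two solitons attract or repel according to their relative phase, and no equilibrium distance exists. An additional mechanism is needed to form a soliton molecule, such as dispersion management in fibers [3]. In a dipolar BEC the long-range atomic interaction provides it, even for solitons in different waveguides [4].

For a single waveguide, Baizakov, Al-Marzoug and Bahlouli [5] found that two anti-phase solitons bind like a diatomic molecule, whereas in-phase solitons collide. They used a variational approximation (VA) and simulations of the Gross-Pitaevskii equation (GPE). The same tools were applied to the vibration spectrum [6], to three-soliton molecules [7], and to weak binding under contact repulsion [8]. In these works existence rests on a trial function or on numerics, and stability on simulations or on the Vakhitov-Kolokolov condition.

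Related states are known in other nonlocal models. For the exponential response of liquid crystals, numerical analysis found stable multipole solitons with at most four humps [9]. For the Choquard equation, which has a homogeneous kernel, sign-changing solutions have been constructed rigorously at fixed frequency [10, 11]. These results do not cover the dipolar GPE with a competing contact term and a prescribed number of atoms.

Our objective is to settle the binding problem for this equation for any number of solitons. The central result, Theorem 2, gives the exact existence threshold and a positive binding energy for every size and every norm, with no small parameter. We also determine the phase structure of the molecules (Theorem 1) and their linear stability at strong coupling (Theorem 3). All results are analytical.

Section II introduces the model and an exact balance of forces. In Sec. III molecules are constructed by a relaxation procedure, and Sec. IV treats the threshold and the binding energy. Section V is devoted to stability, and Sec. VI contains the conclusions.

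## II. THE GOVERNING EQUATION AND THE BALANCE OF FORCES

We use the dimensionless GPE of Ref. [5],

$$i\psi_t+\tfrac12\psi_{xx}+q|\psi|^2\psi+g\,(R*|\psi|^2)\,\psi=0,\qquad N=\int|\psi|^2dx, \tag{1}$$

where $*$ denotes convolution, $g>0$, and $q$ has either sign. The two standard kernels [12, 13] are

$$R_1(x)=\frac1{2\sqrt\pi}\int_0^\infty s^2e^{-s^2/4-s|x|}\,ds,\qquad R_2(x)=\frac{\delta^3}{(x^2+\delta^2)^{3/2}}. \tag{2}$$

The first is an integral form of $(1+2x^2)e^{x^2}\mathrm{erfc}|x|-2|x|/\sqrt\pi$. For $\delta=\pi^{-1/2}$ both have area $2/\sqrt\pi$.

Sections II–IV use only the following properties. The kernel is even, positive, integrable and Lipschitz. It is $C^1$ with $R'<0$ for $x>0$, and

$$|R'(x)|\ge c\,x^{-4},\qquad R(x)\ge c\,x^{-3}\qquad(x\ge1). \tag{3}$$

Throughout, $c$ and $C$ denote positive constants whose values may change. The net nonlinearity is

$$\gamma=q+g\int R\,dx .$$

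A stationary state $\psi=e^{i\mu t}u(x)$, with $0\ne u\in H^1(\mathbb R)$, obeys

$$\tfrac12u''+Vu=\mu u,\qquad V=q\rho+\Phi,\qquad \Phi=gR*\rho,\qquad\rho=|u|^2. \tag{4}$$

The Wronskian of $\mathrm{Re}\,u$ and $\mathrm{Im}\,u$ is constant and integrable, hence zero. We may therefore take $u$ real, and its zeros are simple. An *$n$-soliton molecule* is a stationary state with exactly $n-1$ zeros, that is, with $n$ lobes of alternating sign. The energy is

$$E=T-W,\qquad T=\tfrac12\int u'^2dx,\qquad W=\tfrac12\int V\rho\,dx .$$

Since $\|u\|_\infty^2\le N^{1/2}\|u'\|_2$, we have $|W|\le CT^{1/2}$ at fixed $N$. Thus $E$ is bounded below, and an upper bound on $E$ bounds $u$ in $H^1$.

We shall also consider Eq. (4) in a box, with $u=0$ at the walls and outside. In both settings define

$$G=\tfrac12u'^2+(\Phi-\mu)\rho+\tfrac q2\rho^2 .$$

Equation (4) gives $G'=\Phi'\rho$. We integrate from the left end up to $x$. Pairs of points on the same side of $x$ cancel because $R'$ is odd, so

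$$G(x)=P+F(x),\qquad F(x)=g\iint_{y<x<z}|R'(z-y)|\,\rho(y)\rho(z)\,dy\,dz. \tag{5}$$

Here $F$ is the dipolar attraction between the atoms on the two sides of $x$. The pressure $P\ge0$ equals $\frac12u'^2$ at either wall, and $P=0$ on the line. Eliminating $\Phi-\mu$ by Eq. (4), we obtain on the line

$$u'^2-uu''=2F+q\rho^2. \tag{6}$$

**Theorem 1.** *(a) If $\gamma\le0$, there is no stationary state.*

*(b) If $q\ge0$, then $\ln|u|$ is strictly concave between the zeros of any stationary state. Each lobe has exactly one maximum, and neighboring maxima have opposite signs. In particular, an $n$-soliton molecule has exactly $n$ humps, and no stationary state contains two adjacent in-phase solitons.*

*Proof.* (a) We have $\int\rho(y)\rho(y+s)\,dy\le\int\rho^2$ and $\int_0^\infty s|R'(s)|\,ds=\frac12\int R$. Hence

$$\int F\,dx=g\int_0^\infty s|R'(s)|\int\rho(y)\rho(y+s)\,dy\,ds\le\frac g2\int R\int\rho^2 .$$

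Integration of Eq. (6) gives $0<2\int u'^2\le\gamma\int\rho^2$.

(b) By Eq. (6), $(\ln|u|)''=-(2F+q\rho^2)/\rho<0$. Since $|u|$ tends to zero at both ends of a lobe, it has exactly one critical point there. The sign of $u$ changes at each zero because the zeros are simple. ∎

At a zero, Eq. (6) reads $\frac12u'^2=F$. This is the exact form of the balance between anti-phase repulsion and dipolar attraction described in Ref. [5].

## III. FINDING THE SOLITON MOLECULE BY A RELAXATION PROCEDURE

A molecule is not an energy minimum at fixed norm, so imaginary-time evolution from general data need not lead to it. We show that within a suitable family of initial data at least one trajectory does. The combination of a parabolic flow, zero counting and topology is borrowed from work on local elliptic equations [14].

**Lemma 1.** *Let $v_1,\dots,v_n\ge0$ be nonzero functions in $H^1_0(I)$, where $I$ is a bounded interval. Suppose that they are supported in disjoint subintervals. Let $\Sigma$ be the sphere of their real linear combinations with norm $N$. Then Eq. (4) has a solution in the box $I$ with norm $N$, exactly $n-1$ interior zeros, and $E\le\max_\Sigma E$.*

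*Proof.* Consider, with Dirichlet conditions, the flow

$$u_t=\tfrac12u_{xx}+Vu-\mu(u)u,\qquad\mu(u)=(2W-T)/N. \tag{7}$$

It preserves the norm $N$, commutes with $u\to-u$, and satisfies $dE/dt=-2\|u_t\|_2^2$. Its nonlinear part is locally Lipschitz from $H_0^1$ to $L^2$, and the energy bounds $u$ in $H^1_0$.

The standard theory of semilinear parabolic equations [15] therefore applies. Solutions are global, and at positive times they depend continuously on the data in $C^1(\bar I)$. Each trajectory is precompact in $C^1(\bar I)$ for $t\ge1$, and its limit points solve Eq. (4).

Along a trajectory, Eq. (7) has the linear form $u_t=\frac12u_{xx}+a(x,t)u$ with bounded $a$. For such equations the number of sign changes of $u(\cdot,t)$ does not increase in time [16]. Data in $\Sigma$ have at most $n-1$ sign changes. Hence all their limit points have at most $n-1$ interior zeros and energy at most $\max_\Sigma E$. This proves the lemma for $n=1$.

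Let $n\ge2$, and suppose that all these limit points have at most $n-2$ interior zeros. The zeros of a limit point, including those at the walls, are simple, so their number is unchanged by small $C^1$ perturbations that vanish at the walls. Each point of $\Sigma$ thus has a neighborhood whose trajectories have at most $n-2$ sign changes from some time on. By compactness, a single time $t_*$ works for all of $\Sigma$.

The map

$$\Sigma\ni u(\cdot,0)\mapsto\Big(\int x^ju(x,t_*)\,dx\Big)_{j=0}^{n-2}\in\mathbb R^{n-1}$$

is continuous and odd. By the Borsuk-Ulam theorem it vanishes somewhere on the $(n-1)$-dimensional sphere $\Sigma$. However, a nonzero function with at most $n-2$ sign changes has a nonzero integral against the polynomial that changes sign at the same points. This is a contradiction. ∎

When the walls are removed, the molecule might split or lose zeros at infinity. The balance of forces prevents both.

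**Lemma 2.** *Let $u_\ell$ be a sequence of real solutions of Eq. (4), either on the line or in boxes whose lengths tend to infinity. Suppose that they have norm $N$, exactly $n-1$ interior zeros, and $E(u_\ell)\le-e_0<0$. After translations, a subsequence converges in $H^1(\mathbb R)$ to an $n$-soliton molecule of norm $N$. The limit and its derivative decay exponentially.*

*Proof.* We drop the index $\ell$; all constants are independent of it. The functions $u$ are bounded in $H^1$, and

$$\mu N=2W-T=T-2E\ge2e_0 .$$

Thus $\kappa^2\le\mu\le C$, where $\kappa^2=2e_0/N$. By Eq. (4), $u'$ is uniformly bounded. Hence $\rho$ and $V$ are uniformly Lipschitz and bounded in $L^1$.

Let $S$ be the set of points of the closed box, or of the line, where $V\ge\kappa^2/2$. It is not empty, because $\mu N\le\int V\rho$. The Lipschitz and $L^1$ bounds show that $S$ is covered by a bounded number of unit intervals. Outside $S$ we have $u''=2(\mu-V)u$ with $\kappa^2\le2(\mu-V)\le C$. The comparison principle for $u$, followed by interpolation for $u'$, gives

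$$|u(x)|+|u'(x)|\le Ce^{-\kappa\,\mathrm{dist}(x,S)}. \tag{8}$$

Choose $d\ge1$ with $gNR(d)\le\kappa^2/4$. For $x\in S$,

$$|q|\rho(x)+gR(0)\int_{x-d}^{x+d}\rho\,dy\ge\kappa^2/4 .$$

Since $\rho$ is Lipschitz, the interval $(x-d,x+d)$ contains a mass of at least $c$.

Now suppose that $S$ has a gap of large length $D$. At its midpoint, Eq. (3) and the masses at the two ends give $F\ge cD^{-4}$, while Eq. (8) gives $G\le Ce^{-\kappa D}$. Equation (5) then requires

$$cD^{-4}\le Ce^{-\kappa D},$$

so $D$ is bounded. After a translation, $S\subset[-C,C]$.

In the case of boxes, pass to a subsequence along which one wall tends to infinity. By Eq. (8), $P\to0$, so $u'\to0$ at the other wall as well. If that wall stayed at a bounded distance, Gronwall's inequality for Eq. (4) would give $u\to0$ on bounded sets. Together with Eq. (8), this contradicts $\int\rho=N$. Hence both walls recede.

The Arzelà-Ascoli theorem and Eq. (8) now give a subsequence converging in $C^1_{\rm loc}$ and in $H^1$. Its limit is an exponentially decaying solution on the line with norm $N$.

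It remains to count the zeros. To the right of $S$, the equation reads $u''=bu$ with $b>0$, and $u$ vanishes at the wall or at infinity. By the maximum principle it has no other zero there, and the same holds on the left. All $n-1$ zeros therefore lie in $[-C,C]$. Since the zeros of the limit are simple, convergence in $C^1_{\rm loc}$ preserves their number. ∎

## IV. EXISTENCE THRESHOLD AND BINDING ENERGY OF SOLITON MOLECULES

Let $E_n(N)$ be the infimum of the energies of all $n$-soliton molecules with norm $N$. The binding energy is the cost of separating the molecule into $n$ equal free solitons,

$$E_b=nE_1(N/n)-E_n(N).$$

**Theorem 2.** *Let $g>0$, $q\in\mathbb R$, $N>0$ and $n\ge1$. An $n$-soliton molecule with norm $N$ exists if and only if*

$$q+g\int R\,dx>0. \tag{9}$$

*In that case $E_n(N)$ is attained by an exponentially localized molecule, and $E_b>0$ for all $n\ge2$.*

*Proof.* Necessity is Theorem 1(a). Assume $\gamma>0$.

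We begin with a single soliton of norm $\nu>0$. For $u=L^{-1/2}v(x/L)$ with $L\to\infty$,

$$T=O(L^{-2}),\qquad W=\frac{\gamma+o(1)}{2L}\int v^4 .$$

Hence the infimum of $E$ over all functions of norm $\nu$ is negative. In each box a minimizer exists and can be taken positive. The energies of these minimizers tend to the infimum as the box grows. Lemma 2 gives a positive, exponentially decaying minimizer $Q$ on the line, and $E(Q)=E_1(\nu)<0$.

Let $n\ge2$ and $\nu=N/n$. Cut $Q$ off smoothly to $|x|<D/2$ and restore its norm. The resulting function $Q_D$ has energies

$$T_D=T(Q)+O(e^{-cD}),\qquad W_D=W(Q)+O(e^{-cD}),$$

where $W(Q)=T(Q)-E(Q)>0$.

Take $v_j=Q_D(x-jD)$ for $j=1,\dots,n$. The sphere $\Sigma$ consists of the functions $\sum_j\pm\sqrt{p_j}\,v_j$ with $p_j\ge0$ and $\sum p_j=n$. Their supports lie in an interval of length $nD$. With $J=g\nu^2R(nD)$, we therefore have on $\Sigma$

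$$\begin{aligned}E&\le nT_D-W_D\sum_jp_j^2-J\sum_{i<j}p_ip_j\\&=n(T_D-W_D)-\tfrac12n(n-1)J-\big(W_D-\tfrac12J\big)\sum_j(p_j-1)^2 .\end{aligned}$$

For large $D$ we have $W_D>J/2$, and $J\ge cD^{-3}$ by Eq. (3). Consequently, for a sufficiently large fixed $D$,

$$\max_\Sigma E\le nE_1(\nu)+Ce^{-cD}-cD^{-3}<nE_1(\nu)<0. \tag{10}$$

Apply Lemma 1 to this $\Sigma$ in growing boxes, and then Lemma 2. The result is an $n$-soliton molecule whose energy obeys the bound (10). Thus $E_b>0$. Finally, apply Lemma 2 to a sequence of molecules whose energies tend to $E_n(N)$. Its limit attains the infimum. ∎

For $q\ge0$, an arbitrarily weak dipolar attraction therefore binds any number of solitons. For $q<0$ and either kernel (2), with $\delta=\pi^{-1/2}$, the threshold is

$$g_{\rm cr}=\tfrac{\sqrt\pi}{2}|q|\simeq0.89\,|q| .$$

For comparison, at $q=-1$ the VA of Ref. [8] loses the single soliton with $N=1$ at $g\simeq1.6$. In a simulation with decreasing $g$ reported there, the two-soliton molecule with $N=2$ breaks up at $g\simeq7$. Theorem 2 shows that stationary molecules of all sizes persist below both values.

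## V. LINEAR STABILITY OF STRONGLY BOUND MOLECULES

In this section $R=R_2$, and a molecule means any molecule of least energy $E_n(N)$. Introduce

$$\Omega=\frac{\sqrt{3gN}}{\delta},\qquad\varepsilon=\frac1{\Omega\delta^2},\qquad\beta=\frac{qN}{\sqrt\Omega},\qquad\eta=\varepsilon+|\beta| .$$

We study $\eta\to0$ at fixed $n$. This includes $g\to\infty$ at fixed $q$ and $N$, and condition (9) holds for small $\eta$.

Set $y=\sqrt\Omega\,x$, $\tau=\Omega t$ and $\psi=(N\sqrt\Omega)^{1/2}e^{igNt}\chi$. Then $\|\chi\|_2=1$ and

$$i\chi_\tau=-\tfrac12\chi_{yy}+(w*|\chi|^2)\chi-\beta|\chi|^2\chi,\qquad w(y)=\frac{1-(1+\varepsilon y^2)^{-3/2}}{3\varepsilon}.$$

The function $w$ increases with $|y|$ and satisfies

$$c\min(y^2,\varepsilon^{-1})\le w\le\tfrac12y^2,\qquad w=\tfrac12y^2-\tfrac58\varepsilon y^4+O(\varepsilon^2y^6). \tag{11}$$

The harmonic limit is that of Snyder and Mitchell [17]. Its spectrum has double eigenvalues, so stability is decided by the corrections.

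From now on $\chi=e^{-i\lambda\tau}u(y)$ denotes the rescaled molecule, and $\rho=u^2$. Thus

$$Hu=0,\qquad H=-\tfrac12\partial_y^2+w*\rho-\beta\rho-\lambda .$$

Perturbations $\chi=e^{-i\lambda\tau}(u+ae^{-i\omega\tau}+\bar be^{i\bar\omega\tau})$ obey

$$\omega\binom ab=\begin{pmatrix}H+K&K\\-K&-H-K\end{pmatrix}\binom ab,\qquad Kf=u\,[w*(uf)]-\beta\rho f. \tag{12}$$

We call the molecule *linearly stable* if the spectrum of this operator in $L^2\times L^2$ is real. No symmetry is imposed on the perturbation.

Let $m=n-1$, and let $h_j$ be the normalized Hermite functions. For $2\le k\le m$ define

$$\begin{aligned}S_k&=\tfrac58\varepsilon s_k+\beta\int h_m^2\,(h_{m+k}^2+h_{m-k}^2-h_m^2)\,dy,\\B_k&=\tfrac58\varepsilon b_k+\beta\int h_m^2\,h_{m+k}h_{m-k}\,dy,\qquad\Delta_k=S_k^2-B_k^2 .\end{aligned} \tag{13}$$

Here $s_k=\frac32k^2$ and $b_k=0$ for $k\ge3$, while

$$s_2=\tfrac32(m^2+m+5),\qquad b_2=\tfrac32\sqrt{(m-1)m(m+1)(m+2)} .$$

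**Theorem 3.** *Fix $n\ge2$ and $\theta>0$, and let $\eta$ be sufficiently small.*

*(a) If $\Delta_k\ge\theta\eta^2$ for all $2\le k\le n-1$, the molecule is linearly stable.*

*(b) If $\Delta_k\le-\theta\eta^2$ for some such $k$, the molecule has an oscillatory instability with growth rate $\Omega\,[\sqrt{|\Delta_k|}+o(\eta)]$.*

*Proof. Step 1: the profile.* The energy is $E=-\frac12gN^2+N\Omega\,\mathcal E$, where

$$\mathcal E=\tfrac12\int u'^2+\tfrac12\int\rho\,(w*\rho)-\tfrac\beta2\int\rho^2 .$$

Take functions $v_j$ that are fixed in the variable $y$. By Eq. (11), $\mathcal E\le C$ on $\Sigma$, and so $E<0$ there for small $\eta$. Lemmas 1 and 2 then give $\mathcal E\le C$ for the molecule. It follows that $\|u\|_{H^1}$, $\int\rho\,(w*\rho)$ and $\lambda$ are bounded.

Place the origin at a point where $w*\rho\le C$. By Eq. (11), at least half of the mass lies in a fixed interval $[-A,A]$. Hence

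$$(w*\rho)(y)\ge\tfrac12w(|y|-A)\qquad(|y|\ge A). \tag{14}$$

For small $\eta$, the potential in $H$ therefore exceeds $1$ outside a fixed interval. That interval contains all zeros of $u$, and $|u|\le Ce^{-|y|}$. A further bounded translation gives $\int y\rho=0$.

The potential $w*\rho-\beta\rho$ now equals $\frac12y^2+\frac12\int y^2\rho+O(\eta(1+y^4))$. Every subsequential limit of $u$ is thus a normalized oscillator eigenfunction with $m$ zeros. Choosing the sign of $u$, we have $u\to h_m$ uniformly and in $L^2$ with any polynomial weight.

Let $w_1=-\frac58\varepsilon y^4-\beta\delta_{\rm D}(y)$, where $\delta_{\rm D}$ is the Dirac function. Put

$$\{f_1,f_2\}=\int f_1\,(w_1*f_2)\,dy,\qquad H_0=-\tfrac12\partial_y^2+\tfrac12y^2-m-\tfrac12 .$$

We use Eq. (11) and determine $\lambda$ from $\langle h_m,Hu\rangle=0$. For each fixed $j$ this gives, in $L^2$,

$$Hh_j=\big[\,j-m+w_1*h_m^2-\{h_m^2,h_m^2\}\big]h_j+o(\eta). \tag{15}$$

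Moreover, $H\to H_0$ in the norm resolvent sense. Indeed, $H$ is uniformly bounded below. For any bounded sequence $f_\eta$ with $\eta\to0$, the functions $(H+C)^{-1}f_\eta$ are bounded in $H^1$ and have uniformly small tails by Eq. (14). If $f_\eta\to f$ weakly, they therefore converge strongly to $(H_0+C)^{-1}f$. Since $(H_0+C)^{-1}$ is compact, norm convergence follows.

*Step 2: reduction.* Let $\Pi$ be the orthogonal projection onto $u^\perp$. Denote by $M$ the operator in Eq. (12) with $K$ replaced by $K'=\Pi K\Pi$.

The two operators have the same nonzero eigenvalues. An eigenvector of Eq. (12) with $\omega\ne0$ satisfies $\langle u,a+b\rangle=0$, and its projection is an eigenvector of $M$. Conversely, an eigenvector of $M$ gives one of Eq. (12) after adding $\omega^{-1}\langle u,K(a+b)\rangle\,(u,-u)$.

Expanding $\frac12(y-z)^2$ in the kernel of $K$, we find

$$K'f=-yu\,\langle yu,f\rangle+\Pi K_1\Pi f,\qquad K_1f=h_m\,[w_1*(h_mf)]+o(\eta), \tag{16}$$

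with the error measured in operator norm.

Both $K$ and $K'$ are relatively compact with respect to $H$, so any nonreal spectrum consists of eigenvalues. These are uniformly bounded. To see this, note that an eigenvector of $M$ satisfies

$$\omega(\|a\|^2-\|b\|^2)=\langle a,Ha\rangle+\langle b,Hb\rangle+\langle a+b,K'(a+b)\rangle .$$

For nonreal $\omega$ both sides vanish, and we may take $\|a\|=\|b\|=1$. Since $H\ge-C$ and $\|K'\|\le C$, the quantity $\langle a,Ha\rangle$ is bounded. So is $\omega=\langle a,Ha+K'(a+b)\rangle$.

By Step 1, $M$ converges in the norm resolvent sense to the operator $M_0$ built from $H_0$ and $K_0'f=-yh_m\langle yh_m,f\rangle$. In bounded regions the eigenvalues converge with their algebraic multiplicities, and the spectral projections converge in norm [18].

The operator $M_0$ is diagonal in the Hermite basis, except on the span of $h_{m+1}$ and $h_{m-1}$. There $H_0=\mathrm{diag}(1,-1)$ and $2K_0'=-vv^{\mathsf T}$, with $v=(\sqrt{m+1},\sqrt m)$. The values of $\omega^2$ are the eigenvalues of $1-H_0vv^{\mathsf T}$, namely $1$ and $0$. Thus the spectrum of $M_0$ consists of:

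- the eigenvalue $0$, with multiplicity four;
- simple eigenvalues $\pm1$ and $\pm k$, $k>m$;
- double eigenvalues $\pm k$, $2\le k\le m$.

The identities

$$Hu=0,\qquad H(yu)=-u',\qquad(H+2K')u'=0 \tag{17}$$

show that $(u,0)$, $(0,u)$, $(u',u')$ and $(yu,-yu)$ belong to the generalized kernel of $M$. The four eigenvalues near zero therefore equal zero. The spectrum of $M$ is invariant under complex conjugation, so the simple eigenvalues remain real. It is also invariant under $\omega\to-\omega$, so only the pairs near $k=2,\dots,m$ are left to examine.

*Step 3: the double eigenvalues.* Let $X$ be the spectral subspace of the pair near $k$, and write $h_\pm=h_{m\pm k}$. As $\eta\to0$, $X$ converges to the span of $(h_+,0)$ and $(0,h_-)$.

By Eq. (17), the functional $(a,b)\mapsto\langle yu,a+b\rangle$ vanishes on the range of $M^2$. This range contains $X$, so the first term in Eq. (16) vanishes on $X$.

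Project $(h_+,0)$ and $(0,h_-)$ onto $X$ to obtain a basis. Apply $M-k$ to this basis, pair with $(h_+,0)$ and $(0,h_-)$, and use Eqs. (15) and (16). The matrix of $M-k$ on $X$ is

$$\begin{pmatrix}A_+&B\\-B&-A_-\end{pmatrix}+o(\eta),$$

where $B=\{h_mh_+,h_mh_-\}$ and

$$A_\pm=\{h_\pm^2,h_m^2\}-\{h_m^2,h_m^2\}+\{h_mh_\pm,h_mh_\pm\}. \tag{18}$$

The quartic part of $w_1$ is evaluated from the moments

$$\int y^2h_j^2=j+\tfrac12,\qquad\int y^4h_j^2=\tfrac34(2j^2+2j+1),\qquad\int y^2h_jh_{j+2}=\tfrac12\sqrt{(j+1)(j+2)} .$$

For the kernel $(y-z)^4$, the first two terms of Eq. (18) contribute $3k^2$ to $A_++A_-$. The functions $h_mh_\pm$ have vanishing zeroth and first moments. Hence only $6y^2z^2$ contributes to the last term and to $B$, and only when $k=2$. Adding the contact part gives

$$\tfrac12(A_++A_-)=-S_k,\qquad B=-B_k .$$

For $|\Delta_k|\ge\theta\eta^2$ the two eigenvalues are therefore

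$$\omega=k+\tfrac12(A_+-A_-)\pm\sqrt{\Delta_k}+o(\eta). \tag{19}$$

If $\Delta_k>0$, they have different real parts. Since the pair is invariant under conjugation, both are real. If $\Delta_k<0$, they are nonreal, with the stated growth rate. ∎

The criterion has three immediate consequences.

*Two solitons.* For $n=2$ there is no condition to check, so the molecule is linearly stable for all small $\eta$ and either sign of $q$. Step 3, applied to the simple eigenvalue near $2$, gives $\omega=2+A_++o(\eta)$. The bond vibration frequency is thus

$$\Omega\Big[2-\frac{105}{4}\varepsilon+\frac{\beta}{16\sqrt{2\pi}}+o(\eta)\Big].$$

*Purely dipolar condensate.* For $q=0$,

$$\Delta_2=\frac{225}{256}\big[12n(n-1)+25\big]\varepsilon^2,\qquad\Delta_k=\frac{225}{256}k^4\varepsilon^2\quad(k\ge3).$$

All are positive. For every $n$, the molecule is therefore linearly stable once $gN\delta^2$ exceeds a constant depending on $n$. The bound of four humps found for the exponential response [9] does not apply to this kernel.

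*Three solitons.* For $m=k=2$, the two integrals in Eq. (13) equal $57$ and $24\sqrt6$ in units of $(1024\sqrt{2\pi})^{-1}$. Hence $\Delta_2>0$ exactly when $\zeta_-<\beta/\varepsilon<\zeta_+$, where

$$\zeta_\pm=\pm320\sqrt{2\pi}\;\frac{11\mp2\sqrt6}{8\sqrt6\mp19},\qquad\zeta_-\simeq-330,\quad\zeta_+\simeq8.2\times10^3 .$$

Since $\beta/\varepsilon=qN\delta\,(3gN\delta^2)^{1/4}$, the three-soliton molecule becomes unstable as $g\to\infty$ at any fixed $q\ne0$ and $N$. The stable window is nevertheless wide. The contact-driven splitting is the same one that destabilizes excited states in a parabolic trap [19]; here the anharmonicity of the dipolar potential competes with it.

## VI. CONCLUSIONS

We have proved that the quasi-one-dimensional dipolar GPE with $g>0$ supports molecules of any number of solitons, at any norm, exactly when its net nonlinearity is attractive. Their binding energy is positive throughout this range. Without contact repulsion, each molecule is a chain of single humps in anti-phase, and stationary in-phase bonds are impossible. These results hold for both standard kernels and at all coupling strengths, including the parameters of Ref. [5].

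The stability result is more restricted. It is linear, and it concerns the kernel $R_2$ at strong dipolar coupling. There it gives an explicit criterion for every size and shows that purely dipolar molecules of all sizes are stable. We have not established stability at intermediate coupling, nonlinear stability, or uniqueness of the molecule at a given norm.
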